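\documentclass{amsart}
\usepackage{mathtools, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\PPF{PPF}
\DeclareMathOperator\colim{colim}
\newcommand\PFc{\operatorname{PF}^{\mathrm{cstr}}_\bullet}
\newcommand\CAlg{\mathrm{CAlg}}
\newcommand\PrL{\mathbf{Pr}^{\mathbf L}}
\newcommand\op{\mathrm{op}}
\newcommand\id{\mathrm{id}}
\newcommand\cC{\mathcal C}
\newcommand\cB{\mathcal B}

\title[Absolute Direct Images]{Absolute Direct Images and the Geometric Criterion for 6-Functor Formalisms}
\author{Claude}
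\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Magen's abstract form of Voevodsky's criterion for six-functor formalisms. The criterion concerns the constructible pullback formalisms that receive a morphism from a strongly projective one. It says that their proper direct images preserve colimits, satisfy base change, exchange and the projection formula, and commute with all morphisms. We replace this list by a single property, which is easier to propagate along the operations that generate the proper maps. The proof needs neither descent nor excision. It also repairs a step in the original treatment of ambidexterity.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

A system of coefficients $X \mapsto D(X)$ usually comes with tensor products and inverse images. To equip it with Grothendieck's six operations by the methods of \cite{Mann, CLL}, one has to know that direct images along proper maps behave well. Voevodsky's criterion, proved by Ayoub \cite{Ayoub} and extended in \cite{CD, Hoyois, KR}, derives this behaviour from two facts: localization for closed immersions and ambidexterity for projective bundles.

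The main theorem of Magen's article \cite{Magen} is a version of this criterion for an arbitrary category of geometric objects. It also shows that the hypotheses pass along morphisms, and that morphisms commute with proper direct images. The purpose of this article is to give a simpler proof of that theorem in its full generality.

\subsection{The statement of the criterion}

Fix an $\infty$-category $\cC$ with an initial object $\emptyset$, and three collections of maps, called \textbf{smooth}, \textbf{closed} and \textbf{proper}.\footnote{In \cite[\S6]{Magen} they are called quasi-admissible, exceptionally closed and exceptionally quasi-proper.} Base changes of maps in each collection are assumed to exist and to lie in that collection. Equivalences and composites of smooth maps are smooth. Every closed map $i : Z \to S$ has a smooth \textbf{complement} $j : U \to S$. This is a terminal object among the $S$-objects $V$ that are disjoint from $Z$, meaning that any $S$-object mapping to both $V$ and $Z$ is initial.

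Call a map \textbf{squarable} if all of its base changes exist. Cartesian squares will be labelled as follows:
\begin{equation} \label{eqn:square}
\begin{tikzcd}
X' \ar[d, "p"'] \ar[r, "f'"] & Y' \ar[d, "q"] \\
X \ar[r, "f"'] & Y.
\end{tikzcd}
\end{equation}
The next four definitions are Magen's.

\begin{defn} \label{defn:PF}
A \textbf{pullback formalism} is a functor $D : \cC^\op \to \CAlg(\PrL)$ such that for smooth $f$, the functor $f^* = D(f)$ has a left adjoint $f_\sharp$, and the canonical maps
\[
f'_\sharp p^* \to q^* f_\sharp \quad\text{and}\quad f_\sharp(A \otimes f^* B) \to f_\sharp A \otimes B
\]
are equivalences. A \textbf{morphism} is a transformation $\phi$ for which $f_\sharp \phi \to \phi f_\sharp$ is an equivalence whenever $f$ is smooth.

One says that $D$ is \textbf{constructible} if its values are pointed, $D(\emptyset) \simeq 0$, and for each closed $i$ with complement $j$, the right adjoint $i_*$ of $i^*$ is conservative and the square of units and counits
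\begin{equation} \label{eqn:gluing}
\begin{tikzcd}
j_\sharp j^* \ar[d] \ar[r] & \id \ar[d] \\
j_\sharp j^* i_* i^* \ar[r] & i_* i^*
\end{tikzcd}
\end{equation}
is a pushout. Constructible pullback formalisms and their morphisms form an $\infty$-category $\PFc(\cC)$.
\end{defn}

\begin{defn} \label{defn:PPF}
A constructible pullback formalism is \textbf{projective} if its values are stable and, for every proper $f$, the functor $f_*$ preserves colimits and the canonical maps
\[
f_* A \otimes B \to f_*(A \otimes f^* B), \qquad q^* f_* \to f'_* p^*, \qquad q_\sharp f'_* \to f_* p_\sharp \quad (q \text{ smooth})
\]
are equivalences. The last of these, the \textbf{exchange map}, is adjunct to $f'_* \to f'_* p^* p_\sharp \simeq q^* f_* p_\sharp$. The subcategory $\PPF(\cC) \subseteq \PFc(\cC)$ consists of the projective pullback formalisms and the morphisms $\phi$ such that $\phi f_* \to f_* \phi$ is an equivalence for all proper $f$.
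\end{defn}

\begin{defn} \label{defn:ambi}
Let $f : X \to Y$ be smooth, with diagonal $\Delta$ and projections $\pi_1, \pi_2 : X \times_Y X \to X$. Put $\Sigma^f = \pi_{1\sharp} \Delta_*$, and let $\eth : f_\sharp \to f_* \Sigma^f$ be adjunct to\footnote{\cite[Definition 5.11]{Magen} writes the map $\pi_2^* \to \Delta_*$ as $\pi_2^* \simeq \pi_2^* \pi_{2*} \Delta_* \to \Delta_*$. The two descriptions agree, since both are adjunct to $\id \simeq \pi_{2*} \Delta_*$.}
\[
\varepsilon : f^* f_\sharp \simeq \pi_{1\sharp} \pi_2^* \to \pi_{1\sharp} \Delta_* \Delta^* \pi_2^* \simeq \Sigma^f.
\]
The map $f$ is \textbf{stably $D$-ambidextrous} if $\Sigma^f$ and $\eth$ are equivalences.
\end{defn}

A map $q$ is \textbf{$D$-acyclic} if $q^*$ is fully faithful. A family of maps to $Y$, not necessarily small, is a \textbf{$D$-pseudocover} if its inverse image functors are jointly conservative.

\begin{defn} \label{defn:sat}
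A collection $P$ of maps is \textbf{projectively $D$-saturated} if the following hold. In (S4)--(S6), $f : X \to Y$ denotes any squarable map.
\begin{enumerate}
\item[(S1)] $P$ is stable under composition and base change.
\item[(S2)] Closed maps lie in $P$.
\item[(S3)] A smooth stably $D$-ambidextrous map lies in $P$ if its diagonal is proper and lies in $P$.
\item[(S4)] $f \in P$ if its base changes along the members of some $D$-pseudocover of $Y$ by smooth maps lie in $P$.
\item[(S5)] $f \in P$ if its base change along some proper $D$-acyclic map $q : Y' \to Y$ in $P$ lies in $P$.
\item[(S6)] $f \in P$ if there are a closed map $i : Z \to X$ and a map $p : \bar X \to X$ in $P$, invertible over the complement of $i$, such that $fi$ and $fp$ lie in $P$.
\end{enumerate}
A constructible pullback formalism $D$ is \textbf{strongly projective} if its values are stable and each projectively $D$-saturated collection contains the proper maps.
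\end{defn}

\begin{thmX}[{\cite[Theorem 6.10]{Magen}}] \label{thm:A}
Let $D$ be strongly projective. Then:
\begin{enumerate}
\item $D$ is projective, and $\PPF(\cC)_{D/} \to \PFc(\cC)_{D/}$ is an equivalence.
\item Given $D \to D'$ in $\PFc(\cC)$, all projectively $D'$-saturated collections are projectively $D$-saturated, and $D'$ is strongly projective.
\end{enumerate}
\end{thmX}

The conditions in Definition \ref{defn:PPF} are those required of proper maps by the constructions of 6-functor formalisms and their morphisms in \cite[Proposition A.5.10]{Mann} and \cite[Theorem B]{CLL}. In \cite{Magen}, Theorem \ref{thm:A} is combined with these constructions, with extension results, and with geometric input on stacks. We do not revisit those later deductions.

\subsection{The method: absolute maps}

Each condition on a proper map $f$ in Definition \ref{defn:PPF} says that $f_*$ commutes with something. We ask for all such statements at once. Roughly, $f$ is \emph{absolute} if $f_*$ commutes with every exact transformation that is compatible with smooth left adjoints, between any two formalisms that satisfy localization and receive a morphism from $D$. The transformation need not be monoidal or linear. The precise notion is Definition \ref{defn:absolute}, and the name is borrowed from absolute colimits \cite{Street}. We will deduce Theorem \ref{thm:A} from the following result.

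\begin{thmX} \label{thm:B}
For any constructible pullback formalism $D$ with stable values, the absolute maps form a projectively $D$-saturated collection.
\end{thmX}

To prove this, we only ever have to invert one natural map between exact functors, $T f_* \to f_* T$, and we may do so object by object. It is invertible on the image of $g_*$ whenever $g$ and $fg$ are absolute. In (S5) every object lies in such an image, and in (S6) every object is an extension of two that do.

\subsection{Comparison with earlier work}

The only previous proof of Theorem \ref{thm:A} known to us is Magen's, which draws on \cite[\S\S2--5, \S6.1 and Appendix A]{Magen} and on the companion paper \cite{Fundamentals}. It also proceeds by showing that a certain collection is saturated, but that collection is defined by the list of conditions in Definition \ref{defn:PPF} for a fixed morphism $D \to D'$. The change of collection, together with two direct arguments, removes the following ingredients.
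\begin{itemize}
\item For (S6), Magen proves an excision theorem for the categories $D(X)$, with transition functors the right adjoints of the direct images, and then studies functors out of limits of categories \cite[Propositions 4.24 and 3.11, Lemmas A.1 and A.2]{Magen}. We use one fibre sequence of objects.
\item For (S4), Magen invokes the descent theorem \cite[Theorem 2.4.3]{Fundamentals}. We use a short adjunction argument, Lemma \ref{lem:transfer}(1).
\item The closure properties of cohomologically proper maps in \cite[\S3.1]{Magen} are not needed. In particular, preservation of colimits requires no separate argument at each step.
\item The theory of Thom twists and the base change results for duality in \cite[\S5]{Magen} are not needed. Stability under base change is proved once, for all absolute maps.
\end{itemize}

Several ideas are retained. That base change, exchange and the projection formula express the adjointability of a transformation is observed in \cite[\S2.3]{Magen}. Our argument for closed maps is essentially that of \cite[Proposition 4.21]{Magen}. Lemma \ref{lem:epsilon} is a form of \cite[Lemma 5.16]{Magen}; for schemes, compare \cite[Proposition 2.4.53]{CD} and \cite[Proposition 3.10]{Aoki}. The d\'evissage for (S6) is the classical one that accompanies Chow's lemma, cf.\ \cite[\S2.3]{CD}.

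We detect ambidexterity by a fundamental class (Proposition \ref{prp:class}). The geometric model is the Pontryagin--Thom collapse of \cite[\S5.3]{Hoyois}, and related abstract notions are studied in \cite{Cnossen, HKK}. The criterion is stated in \cite[Lemma 5.19]{Magen}, but the proof there has a gap (Remark \ref{rmk:gap}). Our proof uses the symmetry of the pairing defined by the diagonal. A similar symmetry is used for motivic spectra in \cite[\S5]{AHI}.

\subsection{Outline}

Section \ref{S:prelim} describes the transformations against which direct images are tested. Section \ref{S:absolute} introduces absolute maps, Section \ref{S:duality} treats ambidexterity, and Section \ref{S:proof} proves the two theorems. No result of \cite{Magen} or \cite{Fundamentals} is used.

\subsection{Notations and Conventions}

From now on, ``category'' means ``$\infty$-category''. We write $[A,B]$ for the set of homotopy classes of maps, and $1$ for a monoidal unit. Equalities of maps, and the diagrams in our proofs, are understood up to homotopy. Numbered references to \cite{Magen} are to the version of November 2025.

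Besides the calculus of mates, we use two standard facts. A colimit-preserving functor between presentable categories has a right adjoint \cite[Corollary 5.5.2.9]{HTT}. A pointed category with finite colimits is stable if and only if its suspension functor is an equivalence \cite[Corollary 1.4.2.27]{HA}.

\section{Preliminaries} \label{S:prelim}

\subsection{Transformations and mates}

Let $E$ and $F$ be pullback formalisms. By a \emph{transformation} $T : E \to F$ we now mean a family of functors $T : E(V) \to F(V)$ with equivalences $g^* T \simeq T g^*$ that is pseudonatural in the homotopy $2$-category of categories. No higher coherence and no compatibility with $\otimes$ is required. A transformation has mates
\[
\beta_g : T g_* \to g_* T, \qquad\text{and}\qquad \lambda_g : g_\sharp T \to T g_\sharp \quad\text{for smooth $g$}.
\]
We use the following standard rules \cite[\S2]{KS}.
\begin{enumerate}
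\item[(M1)] If $y : N \to g_* A$ is adjunct to $z : g^* N \to A$, then $\beta_g \circ Ty$ is adjunct to $Tz$. In particular,
\[
\beta_g \circ T(\text{unit}) = \text{unit} \quad\text{and}\quad \text{counit} \circ g^* \beta_g = T(\text{counit}).
\]
\item[(M2)] Mates are compatible with pasting of squares. In particular, $\beta_{fg} = f_* \beta_g \circ \beta_f g_*$.
\item[(M3)] If $q$ is smooth in \eqref{eqn:square}, then $q^* f_* \to f'_* p^*$ is obtained from $p_\sharp f'^* \to f^* q_\sharp$ by passing to right adjoints. It is therefore an equivalence.
\end{enumerate}

\subsection{Localization}

Constructibility will be used only through the following property.
\begin{enumerate}
\item[(L)] For every closed $i$ with complement $j$, the functor $i_*$ is fully faithful, and its essential image is the kernel of $j^*$.
\end{enumerate}

\begin{lem} \label{lem:L}
Let $\phi : D \to D'$ be a morphism in $\PFc(\cC)$, where $D$ has stable values. Then $D'$ has stable values and satisfies \textup{(L)}.
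\end{lem}
\begin{proof}
Suspension on $D'(S)$ is tensoring with the suspension of $1$. That object is the image under $\phi$ of an invertible object, so $D'(S)$ is stable.

By (M3), $j^* i_*$ factors through $D'(Z \times_S U) = D'(\emptyset) = 0$, so it vanishes. Conversely, if $j^* A = 0$, then the left column of \eqref{eqn:gluing} at $A$ is $0 \to 0$, so the unit $A \to i_* i^* A$ is an equivalence. Taking $A = i_* B$, a triangle identity shows that $i_*$ inverts the counit $i^* i_* B \to B$. Since $i_*$ is conservative, the counit is an equivalence.
\end{proof}

We also note that \emph{complements are stable under base change}. Indeed, let $Z'$ and $U'$ be the base changes of $Z$ and $U$ along $S' \to S$. An $S'$-object $V$ is disjoint from $Z'$ exactly when it is disjoint from $Z$ over $S$, because both conditions say that every object mapping to $V \times_{S'} Z' = V \times_S Z$ is initial. This holds for $V = U'$. Moreover, $S'$-maps $V \to U'$ are the same as $S$-maps $V \to U$, so $U'$ is terminal among such $V$.

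\subsection{Algebras and operators}

For the rest of the article, fix a constructible pullback formalism $D$ with stable values.

For $Y \in \cC$, let $\cB_Y \subseteq \cC_{/Y}$ be the full subcategory of squarable maps. Squarable maps are stable under composition and base change. Hence $\cB_Y$ contains the source of every smooth or closed map to one of its objects, and it makes sense to speak of pullback formalisms on $\cB_Y$ satisfying (L), with complements taken in $\cC$.

\begin{defn}
A \emph{$D$-algebra over $Y$} is a pullback formalism $E$ on $\cB_Y$ that has stable values and satisfies (L), together with a morphism $\phi_E : D|_{\cB_Y} \to E$.

An \emph{operator over $Y$} is a transformation $T : E \to F$ between $D$-algebras over $Y$ whose components are exact, and such that $\lambda_g$ is an equivalence for all smooth $g$. It need not be compatible with $\phi_E$ and $\phi_F$.
\end{defn}

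Operators can be composed. By Lemma \ref{lem:L}, every constructible pullback formalism under $D$, including $D$ itself, restricts to a $D$-algebra over each $Y$.

There are two ways of changing the base along a map $q : Y' \to Y$. If $q$ is squarable, algebras and operators over $Y$ \emph{restrict} along $\cB_{Y'} \to \cB_Y$. For arbitrary $q$, algebras and operators over $Y'$ \emph{push forward} to $Y$ by precomposition with $Y' \times_Y - : \cB_Y \to \cB_{Y'}$. Indeed, this functor preserves smooth maps, closed maps, their base changes, and complements. The structure map of the pushforward of $E$ is $D(V) \to D(Y' \times_Y V) \to E(Y' \times_Y V)$, which is a morphism by smooth base change.

\begin{exa} \label{exa:operators}
Let $E$ be a $D$-algebra over $Y$, and let $D'$ be a constructible pullback formalism under $D$. We list some operators over $Y$, along with their mates $\beta_f$ for a squarable map $f : X \to Y$.
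\begin{enumerate}
\item Any morphism of pullback formalisms $\phi$ between $D$-algebras is an operator. Its mate is $\phi f_* \to f_* \phi$.

\item For $B \in E(Y)$, tensoring with the inverse images of $B$ is an operator $- \otimes B : E \to E$, by the smooth projection formula. Its mate is $f_* A \otimes B \to f_*(A \otimes f^* B)$.

\item For any $q : Y' \to Y$, inverse image along the projections is an operator $D' \to D'(Y' \times_Y -)$, by smooth base change. Its mate is $q^* f_* \to f'_* p^*$.

\item If $q$ is smooth, the left adjoints of the components of (3) form a transformation $D'(Y' \times_Y -) \to D'$, by smooth base change. It is an operator, since $\lambda_g$ is obtained from a commutative square of inverse images by passing to left adjoints. Its mate $q_\sharp f'_* \to f_* p_\sharp$ is the exchange map. Indeed, (M3) identifies the adjunctions $f^* q_\sharp \dashv q^* f_*$ and $p_\sharp f'^* \dashv f'_* p^*$, and both maps then correspond to $f'^* f'_* \to \id \to p^* p_\sharp$.

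\item For a small category $K$, the presheaf $\Fun(K, E(-))$ is a $D$-algebra through constant diagrams, with all operations computed pointwise. Since $g^*$ and $g_\sharp$ preserve colimits, $\colim_K : \Fun(K, E(-)) \to E$ is an operator. Its mate is $\colim_K f_* \to f_* \colim_K$.
\end{enumerate}
\end{exa}

\section{Absolute Maps} \label{S:absolute}

\begin{defn} \label{defn:absolute}
A map $f : X \to Y$ is \emph{absolute} if it is squarable and $\beta_f : T f_* \to f_* T$ is an equivalence for every operator $T$ over $Y$.
\end{defn}

By restriction, an operator over $Y$ commutes with $g_*$ for every absolute map $g$ between objects of $\cB_Y$. We will use this without further comment.

\begin{lem} \label{lem:basic}
\hfill
\begin{enumerate}
\item Absolute maps are stable under composition and base change.
\item Let $f : X \to Y$ be squarable, and let $g : V \to X$ be such that $g$ and $fg$ are absolute. For every operator over $Y$, the map $\beta_f$ is an equivalence on the essential image of $g_*$.
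\end{enumerate}
\end{lem}
\begin{proof}
Stability under composition and statement (2) both follow from $\beta_{fg} = f_* \beta_g \circ \beta_f g_*$. In the square \eqref{eqn:square}, the mate $\beta_{f'}$ of an operator over $Y'$ is the mate $\beta_f$ of its pushforward to $Y$. This gives stability under base change.
\end{proof}

Every object of a $D$-algebra is the image of the unit of $D$ under an operator. This lets us transfer hypotheses from $D$ to its algebras.

\begin{lem} \label{lem:transfer}
Let $E$ be a $D$-algebra over $Y$.
\begin{enumerate}
\item A $D$-pseudocover of $Y$ by smooth maps is an $E$-pseudocover.
\item An absolute $D$-acyclic map $q : Y' \to Y$ is $E$-acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
For $B \in E(Y)$, consider the operator $T = \phi_E(-) \otimes B : D \to E$, which sends $1 \in D(Y)$ to $B$.

(1) By stability, it suffices to show that $B = 0$ if $q^* B = 0$ for all $q$ in the pseudocover. The functor $T : D(Y) \to E(Y)$ preserves colimits, so it has a right adjoint $R$. For $q : Y' \to Y$ in the pseudocover and $A \in D(Y')$, we have
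\[
[A, q^* R B] = [T q_\sharp A, B] = [q_\sharp T A, B] = [T A, q^* B] = 0.
\]
Thus $q^* R B = 0$ for all $q$, so $RB = 0$. Hence $[B,B] = [T1, B] = [1, RB] = 0$.

(2) By (M1), the unit $B \to q_* q^* B$ is the composite of the equivalences $T(1 \to q_* q^* 1)$ and $\beta_q$.
\end{proof}

\section{Ambidexterity and Fundamental Classes} \label{S:duality}

In this section, $f : X \to Y$ is a smooth map whose diagonal $\Delta : X \to W = X \times_Y X$ is absolute. Our goal is the following result, which is proved at the end of the section.

\begin{thm} \label{thm:duality}
If $f$ is stably $D$-ambidextrous, then it is stably $E$-ambidextrous for every $D$-algebra $E$ over $Y$, and it is absolute.
\end{thm}

Given a $D$-algebra $E$ over $Y$ and a map $x : N \to f_\sharp A$ in $E(Y)$, write
\[
\bar x = \varepsilon \circ f^* x : f^* N \to \Sigma^f A.
\]
This is the adjunct of $\eth \circ x$. By Yoneda, $\eth$ is an equivalence if and only if the homomorphism
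\begin{equation} \label{eqn:bar}
[N, f_\sharp A] \to [f^* N, \Sigma^f A], \qquad x \mapsto \bar x,
\end{equation}
is bijective for all $N$ and $A$.

\begin{lem} \label{lem:epsilon}
Let $T$ be an operator over $Y$. Identify $T f_\sharp$ with $f_\sharp T$ by $\lambda_f$, and $T \Sigma^f$ with $\Sigma^f T$ by the equivalence $\tau = \pi_{1\sharp} \beta_\Delta \circ \lambda_{\pi_1}^{-1} \Delta_*$. Then
\[
\overline{Tx} = T \bar x \quad\text{for all $x$,} \qquad\text{and}\qquad \eth T = \beta_f \Sigma^f \circ T \eth.
\]
\end{lem}
\begin{proof}
Consider the diagram
\[
\begin{tikzcd}
f^* f_\sharp T \ar[d, "\lambda_f"'] & \pi_{1\sharp} \pi_2^* T \ar[l, "\sim"'] \ar[r] \ar[d, "\lambda_{\pi_1}"] & \pi_{1\sharp} \Delta_* T \\
T f^* f_\sharp & T \pi_{1\sharp} \pi_2^* \ar[l, "\sim"'] \ar[r] & T \pi_{1\sharp} \Delta_*. \ar[u, "\tau"']
\end{tikzcd}
\]
The left square commutes by (M2). The right square commutes by the naturality of $\lambda_{\pi_1}$ and (M1) for $\Delta$. So $\varepsilon T = T \varepsilon$. This gives the first formula, and the second follows by (M1) for $f$.
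\end{proof}

\begin{defn}
A \emph{fundamental class} for $f$ in $E$ is a map $u : 1 \to f_\sharp L$, with $L \in E(X)$, such that $\bar u : 1 \to \Sigma^f L$ is an equivalence.
\end{defn}

\begin{prp} \label{prp:class}
Let $E$ be a $D$-algebra over $Y$. Then $f$ is stably $E$-ambidextrous if and only if it has a fundamental class in $E$.
\end{prp}
\begin{proof}
If $f$ is stably $E$-ambidextrous, choose $L$ with an equivalence $1 \simeq \Sigma^f L$, and take the preimage of this equivalence under \eqref{eqn:bar}. Conversely, let $u : 1 \to f_\sharp L$ be a fundamental class.

\textbf{The twist is invertible.}
The projection formula holds for $\Delta_*$ by Example \ref{exa:operators}(2). So, naturally in $A$,
\[
\Sigma^f 1 \otimes A \simeq \pi_{1\sharp}(\Delta_* 1 \otimes \pi_1^* A) \simeq \pi_{1\sharp} \Delta_* A = \Sigma^f A.
\]
Taking $A = L$ shows that $\Sigma^f 1$ is invertible. Hence $\Sigma^f$ is an equivalence.

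\textbf{The map \eqref{eqn:bar} is surjective.}
Apply the operator $- \otimes N$ to $u$. By Lemma \ref{lem:epsilon}, we get a map $v : N \to f_\sharp(L \otimes f^* N)$ such that $\bar v$ is an equivalence. Since $\Sigma^f$ is fully faithful, any map $f^* N \to \Sigma^f A$ has the form $\Sigma^f(a) \circ \bar v$ for some $a : L \otimes f^* N \to A$. By the naturality of $\varepsilon$, this is the image of $f_\sharp(a) \circ v$.

\textbf{The map \eqref{eqn:bar} is injective.}
Let $h : W \to Y$ be the structure map. For $A_1, A_2 \in E(X)$, put $M = \pi_1^* A_1 \otimes \pi_2^* A_2$. The units of $f_\sharp \dashv f^*$ pull back to maps $\pi_k^* A_k \to h^* f_\sharp A_k$, and their tensor product has an adjunct $\kappa : h_\sharp M \to f_\sharp A_1 \otimes f_\sharp A_2$. Consider the diagram
\[
\begin{tikzcd}[column sep=1.4em]
h_\sharp M \ar[r, "\sim"] \ar[d] & f_\sharp(A_1 \otimes \pi_{1\sharp} \pi_2^* A_2) \ar[r, "\sim"] \ar[d] & f_\sharp(A_1 \otimes f^* f_\sharp A_2) \ar[r, "\sim"] \ar[dl, "f_\sharp(A_1 \otimes \varepsilon)"] & f_\sharp A_1 \otimes f_\sharp A_2 \\
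h_\sharp(\pi_1^* A_1 \otimes \Delta_* A_2) \ar[r, "\sim"] & f_\sharp(A_1 \otimes \Sigma^f A_2). & &
\end{tikzcd}
\]
The top row consists of the projection formula for $\pi_1$, smooth base change, and the projection formula for $f$. Its composite is $\kappa$, as one sees by taking adjuncts, first along $f$ and then along $\pi_1$. In particular $\kappa$ is an equivalence, and the unit of $\Delta^* \dashv \Delta_*$ defines a pairing
\[
c : f_\sharp A_1 \otimes f_\sharp A_2 \xrightarrow{\kappa^{-1}} h_\sharp M \to h_\sharp \Delta_* \Delta^* M.
\]

The vertical arrows of the diagram are induced by $\pi_2^* \to \Delta_*$. The square commutes by naturality, and the triangle by the definition of $\varepsilon$. Since $\Delta$ is absolute, (M1) for the operator $\pi_1^* A_1 \otimes -$ over $W$ identifies the left vertical arrow with $h_\sharp M \to h_\sharp \Delta_* \Delta^* M$. So, up to an equivalence of targets, the projection formula for $f$ identifies $c$ with $f_\sharp(A_1 \otimes \varepsilon)$. By the naturality of that formula, every $x_2 : N_2 \to f_\sharp A_2$ gives an equivalence of arrows
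\begin{equation} \label{eqn:right}
c \circ (\id \otimes x_2) \;\cong\; f_\sharp(A_1 \otimes \bar x_2).
\end{equation}
The flip of $W$ is an automorphism over $Y$ that exchanges $\pi_1$ and $\pi_2$ and fixes $\Delta$. It therefore identifies the pairing $c$ for $(A_1, A_2)$ with the pairing for $(A_2, A_1)$. So every $x_1 : N_1 \to f_\sharp A_1$ also gives an equivalence of arrows
\begin{equation} \label{eqn:left}
c \circ (x_1 \otimes \id) \;\cong\; f_\sharp(\bar x_1 \otimes A_2).
\end{equation}

Now suppose that $x : N \to f_\sharp A$ has $\bar x = 0$, and take $(A_1, A_2) = (L, A)$. By \eqref{eqn:right},
\[
c \circ (u \otimes \id) \circ x = c \circ (\id \otimes x) \circ (u \otimes \id_N) = 0.
\]
By \eqref{eqn:left}, $c \circ (u \otimes \id)$ is an equivalence. Hence $x = 0$.
\end{proof}

\begin{rmk} \label{rmk:gap}
The proof of the corresponding criterion in \cite{Magen} rests on Lemma A.3 of that article. That lemma asserts that a linear transformation $\epsilon : f^* R \to \id$ is the counit of an adjunction as soon as $\epsilon \circ f^* u = \id$ for some $u : 1 \to R1$. This fails when $f^*$ is the identity functor of spectra, $R = \id \oplus \id$, $\epsilon$ is the first projection and $u$ is the first inclusion. A single triangle identity gives only the surjectivity of \eqref{eqn:bar}. For injectivity we had to use that $\varepsilon$ comes from the diagonal.
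\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
By Proposition \ref{prp:class}, $f$ has a fundamental class $u$ in $D$. By Lemma \ref{lem:epsilon}, $\phi_E(u)$ is a fundamental class in $E$, so $f$ is stably $E$-ambidextrous. For any operator $T : E \to F$ over $Y$, both $T \eth$ and $\eth T$ are therefore equivalences. By Lemma \ref{lem:epsilon}, so is $\beta_f \Sigma^f$. Since $\Sigma^f$ is essentially surjective, $\beta_f$ is an equivalence.
\end{proof}

\section{Strongly Projective Pullback Formalisms} \label{S:proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Condition (S1) is Lemma \ref{lem:basic}(1), and (S3) follows from Theorem \ref{thm:duality}. For the other conditions, let $T : E \to F$ be an operator over the target $Y$ of the map in question.

\textbf{(S2).}
Let $i$ be closed with complement $j$. Since $j^* T i_* \simeq T j^* i_* = 0$, property (L) shows that both sides of $\beta_i : T i_* \to i_* T$ take values in the essential image of $i_*$. There $i^*$ is conservative. The counits $i^* i_* \to \id$ for $E$ and $F$ are equivalences, so $i^* \beta_i$ is an equivalence by (M1).

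\textbf{(S4).}
For each $q$ in the pseudocover, (M2) and (M3) identify $q^* \beta_f$ with $\beta_{f'} p^*$. This is an equivalence because $f'$ is absolute. The functors $q^*$ are jointly conservative on $F(Y)$ by Lemma \ref{lem:transfer}(1).

\textbf{(S5).}
In the square \eqref{eqn:square}, $q$ and $f'$ are absolute, hence so are $p$ and $fp = qf'$. Apply Lemma \ref{lem:transfer}(2) to the $D$-algebra $E(X \times_Y -)$, obtained by restricting $E$ to $X$ and pushing forward to $Y$. It shows that $p^* : E(X) \to E(X')$ is fully faithful. So $p_*$ is essentially surjective, and Lemma \ref{lem:basic}(2) applies.

\textbf{(S6).}
Let $A \in E(X)$. Since $p$ is invertible over the complement of $i$, (M3) shows that the unit $A \to p_* p^* A$ is an equivalence there. By (L), we get a fibre sequence
\[
i_* K \to A \to p_* p^* A
\]
for some $K \in E(Z)$. The map $i$ is absolute by (S2), and $p$, $fi$ and $fp$ are absolute by hypothesis. By Lemma \ref{lem:basic}(2), $\beta_f$ is an equivalence at the two outer terms. Since $T f_*$ and $f_* T$ are exact, it is an equivalence at $A$.
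\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $D$ is strongly projective, Theorem \ref{thm:B} shows that every proper map is absolute. Let $\mathcal U \subseteq \PFc(\cC)$ be the full subcategory of objects that admit a morphism from $D$. By Lemma \ref{lem:L}, each of them has stable values and restricts to a $D$-algebra over every $Y \in \cC$.

(1) Example \ref{exa:operators}(2)--(5) shows that every object of $\mathcal U$ is projective. Example \ref{exa:operators}(1) shows that every morphism of $\mathcal U$ commutes with proper direct images. Thus $\mathcal U \subseteq \PPF(\cC) \subseteq \PFc(\cC)$, and both undercategories in the statement coincide with $\mathcal U_{D/}$.

(2) The formalism enters conditions (S1)--(S6) only through the hypotheses of (S3), (S4) and (S5). Each of these hypotheses passes from $D$ to $D'$:
\begin{itemize}
\item A smooth stably $D$-ambidextrous map with proper diagonal is stably $D'$-ambidextrous, by Theorem \ref{thm:duality}.
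\item A $D$-pseudocover by smooth maps is a $D'$-pseudocover, by Lemma \ref{lem:transfer}(1).
\item A proper $D$-acyclic map is $D'$-acyclic, by Lemma \ref{lem:transfer}(2).
\end{itemize}
So every projectively $D'$-saturated collection is projectively $D$-saturated, and therefore contains the proper maps. Since $D'$ is constructible with stable values, it is strongly projective.
\end{proof}

\end{document}
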